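# The homology of $\mathrm{Map}(S^n,\Sigma^nX)$ by grafting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salvatore computed the homology over a field of the space of free maps $S^n\to\Sigma^nX$ and showed that it depends only on the cohomology algebra of $X$. We give a simpler proof. Grafting one sphere onto another at a moving point gives a linear equation for the boundary map of the evaluation fibration, and the antipode solves this equation. The same construction recovers Salvatore's homotopy pushout for the mapping space.

## 1. Introduction

### Notation

Let $n\ge1$, let $X$ be a based CW complex, not necessarily connected, and put $Y=\Sigma^nX$. Spaces are compactly generated, and homology has coefficients in an arbitrary field $K$. Let $D\subset\mathbb R^n$ be the unit disc, $S$ its boundary, and $p\in S$ the first basis vector. Let $e\in H_{n-1}(S)$ be the fundamental class, with $e=[p]-[-p]$ if $n=1$.

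We regard $L=\mathrm{Map}(S^n,Y)$ as the space of maps $\mathbb R^n\to Y$ that are constant on $\{|u|\ge1\}$. Taking this constant value is the evaluation fibration $\mathrm{ev}:L\to Y$, with fibre $A=\Omega^nY$. A point $\xi\in X$ gives $f_\xi\in A$, where $f_\xi(u)=u\wedge\xi\in (D/S)\wedge X$ for $u\in D$.

For $s\in S$ and $a,b\in A$, define $\lambda_s(a,b)\in A$ by

$$
\lambda_s(a,b)(u/4)=\begin{cases}b(u),&|u|\le1,\\ a(u+3s),&|u|\ge1.\end{cases}\tag{1}
$$

This is the usual action of two little discs separated in direction $s$. The loop product $\lambda_p$ makes $H=H_*(A)$ a cocommutative Hopf algebra, with counit $\varepsilon$ and antipode $\chi$. The *Browder bracket* is $[y,z]=\lambda_*(e\otimes y\otimes z)$.

Put $V=\widetilde H_*(X)\subset H_*(X)$. We suppress from the notation the coalgebra map $H_*(X)\to H$ induced by $\xi\mapsto f_\xi$. We write $\sum x'\otimes x''$ and $\sum x'\otimes x''\otimes x'''$ for the unreduced coproduct of $x\in H_*(X)$ and its iterate.

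Finally, let $r_s$ be the reflection in the hyperplane $s^\perp$. Then $s\mapsto r_pr_s$ is the standard clutching function of the tangent bundle of $S^n$, and Salvatore's *twisted Browder map* is

$$
k:(S_+\wedge X)\times A\to A,\qquad k(s,\xi,g)=\lambda_s(f_\xi\circ r_pr_s,\ g).
$$

### The theorem

**Theorem.**

**(a)** *There is an isomorphism $H_*(L)\cong\operatorname{coker}d\oplus\Sigma\ker d$, where*

$$
d:\Sigma^{n-1}V\otimes H\to H,\qquad d(x\otimes y)=\sum(-1)^{(n-1)|x'|}\chi(x')\,[x'',y].
$$

**(b)** *The graded vector space $H_*(L)$ depends only on $n$ and the coalgebra $H_*(X)$. For $X$ of finite type, it therefore depends only on $n$ and the algebra $H^*(X)$.*

**(c)** *The space $L$ is the homotopy pushout of*

$$
A\xleftarrow{\ k\ }(S_+\wedge X)\times A\xrightarrow{\ \pi\ }X\times A,
$$

*where $\pi$ is the projection. Part (a) also holds with $d$ replaced by the twisted Browder action, which is*

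$$
k_*(e\otimes x\otimes y)=[x,y]+\sum[x',x'']\,\chi(x''')\,y .
$$

### Previous work

For $n=1$ and $X$ connected, the homology of $L$ can be read off from the models of Bödigheimer [1] and R. Cohen [5]. For general $n$ and any $n$-connected target, Kallel and Sjerve [6, Theorem 1.4] identified the differential of the evaluation fibration on spherical classes with the Browder bracket.

The general result is due to Salvatore. Parts (b) and (c) are Theorem 11 and Corollary 12 of [9], together with the formula in the proof of that corollary. His is the only proof I know in this generality. It has five stages:

1. Decompose the space of sections of a bundle built from $X$ and the tangent bundle of $S^n$.
2. Carry the decomposition over to $L$ by comparing trivializations, which introduces a twist.
3. Identify the twist with the Whitehead square of the identity $\iota$ of $S^n$, using Whitehead's theorem on evaluation fibrations [11].
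4. Find its Hurewicz image $[\iota,\iota]\iota^{-1}$, using F. Cohen's comparison of Whitehead products with Browder brackets.
5. Expand the composition product of this class with a class of $X$.

### What is new

The contribution is the proof, together with the form (a) of the answer that it produces. Like Salvatore, we describe the evaluation fibration by a clutching map and use the known homology of the based loop space $A$. However, we obtain (a) and (b) without identifying the clutching map. We choose one by homotopy lifting, and a single formula, (4) below, determines its effect on homology. This replaces all five stages above.

Section 3 proves (a) and (b). Section 4 deduces (c) by cancelling a path against its reverse. The companion results of [9] on configuration spaces of spheres are neither used nor reproved.

Attaching a sphere at a point of another is a classical operation. Letting the point of attachment vary is also the idea behind the loop bracket of Chas and Sullivan [3].

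## 2. Classical facts used

**Gluing** (Mather [7]). If the bottom face of a commutative cube is a homotopy pushout and its four vertical faces are homotopy pullbacks, then its top face is a homotopy pushout.

**The Leibniz rule** ([4, Theorem 1.2]). The bracket is a graded derivation in each variable. For $n=1$ it is the graded commutator. For $n\ge2$ the algebra $H$ is graded commutative, and with our conventions

$$[x,yz]=[x,y]z+(-1)^{|y||z|}[x,z]y .$$

**The homology of the based loop space** ([2], [4], [8], [10]). Let $P(V)$ be the homology of the free algebra on the graded vector space $V$ over the chains of the little $n$-discs operad. It has a product and a bracket, and is a functor of $V$. The algebra $H$ is obtained from $P(V)$, compatibly with brackets and with the inclusion of $V$, by inverting the classes of the points of $X$. These classes lie in $H_0(X)=K\oplus V_0$.

For $n\ge2$, explicit generators and bracket formulas are given in [4]. For $n=1$, $P(V)$ is the tensor algebra and the statement is the Bott–Samelson theorem, applied to the universal cover of $\Sigma X$ if $X$ is disconnected. This description of $H$, which is also an input to [9], is used only for (b).

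## 3. Proof of (a) and (b)

### Step 1. Choose a clutching map

Put $B=D_+\wedge X$ and $B_0=S_+\wedge X$. The map $B\to Y$, $(v,\xi)\mapsto f_\xi(3v)$, sends $B_0$ to the base point. The induced map $Y=B/B_0\to Y$ is homotopic to the identity, by decreasing $3$ to $1$. Thus $Y$ is the homotopy pushout of $*\leftarrow B_0\to B$.

The subcomplex $\{-p\}\times X$ is a deformation retract of $B$. By the relative homotopy lifting property there is a map $T:B\times A\to L$ such that

$$
\mathrm{ev}\,T(v,\xi,g)=f_\xi(3v),\qquad T(-p,\xi,g)=g.\tag{2}
$$

Let $t:B_0\times A\to A$ be its restriction. The map $T$ is an equivalence on the fibres over $\{-p\}\times X$, hence on all fibres. By gluing, and since $B\simeq X$, the space $L$ is the homotopy pushout of

$$
A\xleftarrow{\ t\ }B_0\times A\xrightarrow{\ \pi\ }X\times A .
$$

In homology, $\pi_*$ is onto with kernel $e\otimes V\otimes H$. The Mayer–Vietoris sequence therefore gives

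$$
H_*(L)\cong\operatorname{coker}\partial\oplus\Sigma\ker\partial,\qquad \partial=t_*|_{\,e\otimes V\otimes H}.\tag{3}
$$

### Step 2. Graft

**Lemma.** *The map $B_0\times A\to A$ given by $(s,\xi,g)\mapsto\lambda_s\big(f_\xi,\,t(s,\xi,g)\big)$ extends to a map $G:B\times A\to A$.*

*Proof.* The boundary value of $T(v,\xi,g)$ is $f_\xi(3v)$, so we can graft it onto $f_\xi$ at the point $3v$. Explicitly, put $q(u)=\min(1,|u|-1)\,u$ for $|u|\ge1$, and define

$$
G(v,\xi,g)(u/4)=\begin{cases}T(v,\xi,g)(u),&|u|\le1,\\ f_\xi\big(q(u)+3v\big),&|u|\ge1.\end{cases}\tag{4}
$$

For $|u|=1$ both lines equal $f_\xi(3v)$. For $|u|\ge4$ the value is the base point. If $\xi$ is the base point, nothing depends on $v$. So $G$ is a well-defined continuous map $B\times A\to A$.

Now let $v=s\in S$. Then $f_\xi(q(u)+3s)=f_\xi(u+3s)$, because both sides are the base point for $1\le|u|\le2$, and $q(u)=u$ for $|u|\ge2$. Thus (4) becomes (1), with $a=f_\xi$ and $b=t(s,\xi,g)$. ∎

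For $n=1$, the lemma is the familiar homotopy $g\cdot f\simeq f\cdot(f^{-1}gf)$.

### Step 3. Take homology and solve

Regard $t$ and $G$ as maps on $S\times X\times A$ and $D\times X\times A$. Let $x\in H_*(X)$ and $y\in H$. Since $e$ bounds in $D$, the lemma shows that the map $\lambda_s(f_\xi,t(s,\xi,g))$ sends $e\otimes x\otimes y$ to zero.

This map uses each of $s$ and $\xi$ twice, so we expand using $\Delta x=\sum x'\otimes x''$ and

$$
\Delta e=e\otimes[-p]+[p]\otimes e.\tag{5}
$$

For $n>1$, equation (5) says that $e$ is primitive. For $n=1$ it follows by substituting $e=[p]-[-p]$. By (2) we have $t_*([-p]\otimes x''\otimes y)=\varepsilon(x'')y$. The two terms of (5) therefore give

$$
[x,y]+\sum(-1)^{(n-1)|x'|}\,x'\cdot t_*(e\otimes x''\otimes y)=0,\tag{6}
$$

where the sign comes from moving $e$ past $x'$.

Apply (6) to $x''$ in place of $x$, multiply on the left by $(-1)^{(n-1)|x'|}\chi(x')$, and sum. By coassociativity and the identity $\sum\chi(x')x''=\varepsilon(x)1$, the result is

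$$
\sum(-1)^{(n-1)|x'|}\chi(x')[x'',y]+t_*(e\otimes x\otimes y)=0 .
$$

Hence $\partial=-d$, and (3) proves (a).

### Step 4. Invariance

Let $\psi:H_*(X)\to H_*(Z)$ be an isomorphism of graded coalgebras. The classes of points are exactly the group-like elements, so $\psi$ matches them bijectively. The unbased homotopy type of $\Sigma^nZ$ does not depend on the base point of $Z$. We may therefore assume that $\psi$ preserves the class of the base point.

By Section 2, $\psi$ extends to an algebra isomorphism $\Psi:H\to H_*(\Omega^n\Sigma^nZ)$. It preserves brackets of elements of $P(V)$, and hence all brackets, by the Leibniz rule. Moreover $\Psi\chi=\chi\psi$ on $H_*(X)$, since both are convolution inverses of $\psi:H_*(X)\to H_*(\Omega^n\Sigma^nZ)$. Thus $\Psi\circ d=d\circ(\psi\otimes\Psi)$, and (b) follows from (a). ∎

## 4. Proof of (c)

### Mirror images cancel

There is a homotopy

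$$
\lambda_s\big(a\circ r_s,\ \lambda_s(a,g)\big)\simeq g,\tag{7}
$$

continuous in $(s,a,g)$ and independent of $s$ when $a$ is constant. It cancels a path against its reverse on each line parallel to $s$.

In detail, the left side places $a\circ r_s$, $a$ and $g$ on three little discs whose centres lie in this order on the line $\mathbb Rs$. Move the centres linearly to $-4s/5$, $-2s/5$, $0$, and the radii linearly to $1/5$. The interiors stay disjoint. Writing $u=z+\tau s$ with $z\perp s$, we have reached the member $\theta=-1$ of the family

$$
h_\theta(u/5)=\begin{cases}g(u),&\tau\ge-1,\\ a\big(z+(|\tau+3|+\theta)s\big),&\tau\le-1,\end{cases}\qquad -1\le\theta\le1 .
$$

Both lines give the base point when $\tau=-1$ or $|u|\ge5$. At $\theta=1$ only $g$ remains, and we enlarge its disc to $D$. This proves (7).

### The pushout

By (7) and the lemma, there are homotopies of maps on $B_0\times A$

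$$
t(s,\xi,g)\ \simeq\ \lambda_s\big(f_\xi\circ r_s,\ G(s,\xi,g)\big)\ \simeq\ \lambda_s\big(f_\xi\circ r_s,\ G(-p,\xi,g)\big).
$$

The substitution $g\mapsto G(-p,\xi,g)=\lambda_{-p}(f_\xi,g)$ is multiplication by a loop. It therefore defines self-equivalences of $B_0\times A$ and $X\times A$, and these commute with $\pi$. So in the pushout of Step 1 we may replace $t$ by the map $\lambda_s(f_\xi\circ r_s,g)$.

Next conjugate the diagram by the involution $g\mapsto\rho\circ g$ of $A$, where $\rho=r_p\wedge\mathrm{id}_X:Y\to Y$. This leaves $\pi$ unchanged. Since $\rho\circ f_\xi=f_\xi\circ r_p$, it turns $\lambda_s(f_\xi\circ r_s,g)$ into $k(s,\xi,g)$. This proves the pushout statement, and (3) follows for $k$ exactly as it did for $t$.

### The formula for $k_*$

Put $w(s,\xi)=f_\xi\circ r_pr_s$ and $\omega(x)=w_*(e\otimes x)$. Since $w(-p,\xi)=f_\xi$, equation (5) gives

$$
k_*(e\otimes x\otimes y)=[x,y]+\omega(x)\,y.\tag{8}
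$$

It remains to show that $\omega(x)=\sum[x',x'']\chi(x''')$. For $n=1$ the left side vanishes because $r_pr_s=\mathrm{id}$, and the right side vanishes by cocommutativity.

Let $n\ge2$. In (7), take $g$ constant and $a=f_\xi\circ r_p$, the loop inverse of $f_\xi$. Moving and enlarging a single disc gives $\lambda_s(a,*)\simeq a$, so the map $(s,\xi)\mapsto k(s,\xi,f_\xi\circ r_p)$ is null-homotopic. By (8),

$$
\sum[x',\chi(x'')]+\sum\omega(x')\chi(x'')=0,
\qquad\text{hence}\qquad
\omega(x)=-\sum[x',\chi(x'')]\,x''' .
$$

The Leibniz rule and cocommutativity give

$$
0=\sum[x',\,x''\chi(x''')]=\sum[x',x'']\,\chi(x''')+\sum[x',\chi(x'')]\,x''' .
$$

Therefore $\omega(x)=\sum[x',x'']\chi(x''')$, which completes the proof of (c). ∎
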